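\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\done}{\hfill$\|$\bigskip}

\begin{document}
\title{On the transversal simplicity of exchange reducible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birman and Wrinkle proved that a transversal knot of exchange
reducible topological type is determined by that type and its
Bennequin number. We give a short proof. The step which carries the
difficulty is that negative stabilization respects conjugation and
positive stabilization. We reduce it to two one-line calculations
in the braid group, by observing that when a braid closes to a
knot, each of its conjugates is reached by a conjugator whose
permutation fixes the last strand. The same argument gives the
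maximum Bennequin number, and it extends to links.
\end{abstract}

\section{Introduction.}

Give $\R^3$ cylindrical coordinates $(\rho,\theta,z)$, and put
$$\lambda=\rho^2d\theta=x\,dy-y\,dx,\qquad \alpha=dz+\lambda .$$
The kernel of $\alpha$ is the standard contact structure. A smooth
oriented knot is {\em transversal} if $\alpha>0$ along it, and an
isotopy through such knots is a {\em transversal isotopy}. (The
rotation $(x,y,z)\mapsto(x,-y,-z)$ reverses the sign of $\alpha$,
so the case $\alpha<0$ needs no separate treatment.) A knot is a
{\em closed braid} if $\lambda>0$ along it, and an isotopy through
closed braids is a {\em braid isotopy}. Braid isotopy classes of
closed $n$-braids correspond bijectively to conjugacy classes in
the braid group $B_n$; see \cite[Chapter 2]{KT}.

Two results of Bennequin \cite{Be} connect these notions. First,
every transversal knot or link is transversally isotopic to a
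transversal closed braid. Second, if that closed braid is the
closure of $b\in B_n$, and $e(b)$ is the exponent sum of $b$, then
the {\em Bennequin number}
$$\beta(b)=e(b)-n$$
depends only on the transversal isotopy class. These are the only
results from contact topology that our proof quotes.

A transversal knot is {\em transversally simple} if it is
transversally isotopic to every transversal knot with the same
topological type and Bennequin number. Eliashberg \cite{El}
established this property for unknots, and Etnyre \cite{Et} for
positive torus knots. It fails in general, as was shown by Birman
and Menasco \cite{BM2} and by Etnyre and Honda \cite{EH}. The main
theorem of Birman and Wrinkle \cite[Theorem 2]{BW} is that it
follows from a topological condition, {\em exchange reducibility}.
Theorem \ref{thm:main} below is their theorem, together with their
determination of the maximum Bennequin number \cite[Theorem 1]{BW}.

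The paper is arranged as follows. Section \ref{sec:proof} contains
the definitions and the whole proof. Section \ref{sec:more}, which
is not needed for Theorem \ref{thm:main}, treats links, examples
and a weaker hypothesis.

\subsection{Remarks on earlier proofs.}

The proof ends, as in \cite{BW}, with a count: the Bennequin number
records how many negative destabilizations occur when a braid is
simplified. The work lies in showing that the negative loops can be
kept on the braid while the other moves are made. We know of two
earlier ways to do this.

Birman and Wrinkle use exchange moves to slide a loop along the
knot, past one crossing after another, an idea which they credit to
Birman and Menasco. They cut each braid isotopy into local pieces
and slide the loop away from the support of each piece. They then
rearrange the simplifying sequence so that its negative
destabilizations come last, and compare the outcomes by means of an
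inductively defined family of sets of conjugacy classes.

The other way is to quote the stabilization operation of contact
topology. One must then know that this local operation is
independent of where it is performed, that it is compatible with
arbitrary transversal isotopies, and that it agrees with the
addition of a negative loop around the braid axis. These facts
contain the difficulty. They are described as folklore in
\cite[Appendix]{OS}, with a reference to \cite{FT}, and there is an
account in terms of grid diagrams in \cite{NT}.

Lemma \ref{lem:S} replaces both arguments. Its statement is known
from the work just mentioned and the transversal Markov theorem
\cite{OS,Wr}; our contribution is its direct proof. Conjugating a
braid $b$ by $b$ changes nothing, but it permutes the strands
cyclically when $b$ closes to a knot. So only conjugators which fix
the last strand need be considered. They form a group in which
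every generator but one commutes with the added loop, and a single
exchange move disposes of the remaining generator. We therefore
never follow a loop around the knot, examine the support of a move,
or reorder a sequence. Nor do we use a second kind of
stabilization, Legendrian knots, or a Markov theorem.

The two preliminary lemmas, which either earlier route also needs,
are known and are proved here in full. The model curve in Lemma
\ref{lem:geom} is taken from Orevkov and Shevchishin \cite{OS}.
Lemma \ref{lem:exch} is due to Birman and Wrinkle, and the
calculation which proves it is that of Ng and Thurston \cite{NT}.

\section{Negative stabilization and transversal simplicity.}
\label{sec:proof}

We read braid words in the generators
$\sigma_1,\dots,\sigma_{n-1}$ of $B_n$ from the projection to the
plane $z=0$, with strand $n$ nearest to the axis. The number of
strands is part of the data of a braid. Three moves concern us:
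\begin{itemize}
\item {\em Braid isotopy}, that is, conjugation. We write
$b\equiv c$ if $b$ and $c$ are conjugate.
\item {\em Positive or negative destabilization}, which replaces
$b\sigma_n^{\pm1}\in B_{n+1}$ by $b\in B_n$. Its inverse is
{\em stabilization}.
\item The {\em exchange move}
$P\sigma_nQ\sigma_n^{-1}\leftrightarrow P\sigma_n^{-1}Q\sigma_n$
in $B_{n+1}$, where $P,Q\in B_n$.
\end{itemize}

\noindent\underline{Definition} \cite{BW}: A knot type $\cK$ is
{\em exchange reducible} if each braid representing $\cK$ can be
carried to each representative of minimum braid index by finitely
many braid isotopies, exchange moves and destabilizations of either
sign.
\bigskip

We denote negative stabilization by
$$S(b)=b\sigma_n^{-1}\in B_{n+1}\qquad(b\in B_n).$$

\begin{theorem}
\label{thm:main}
Let $\cK$ be exchange reducible, and let $a$ be a braid of minimum
index representing it. A transversal knot of type $\cK$ with
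Bennequin number $\beta$ is transversally isotopic to every
transversal closure of $S^k(a)$, where
$k=(\beta(a)-\beta)/2\geq0$. In particular it is transversally
simple, and $\beta(a)$ is the maximum Bennequin number of $\cK$.
\end{theorem}

Let $\approx$ be the equivalence relation generated by conjugation
and positive stabilization. It preserves $\beta$. Our first lemma
contains all of the geometry that is needed.

\begin{lemma}
\label{lem:geom}
Every braid has a transversal closure. If $b\approx c$, then any
transversal closures of $b$ and $c$ are transversally isotopic.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:geom}:}
For $0<\epsilon\leq1$, the flattening
$F_\epsilon(x,y,z)=(x,y,\epsilon z)$ satisfies
$$F_\epsilon^*\alpha=\epsilon\,dz+\lambda
=\epsilon\alpha+(1-\epsilon)\lambda .$$
So a transversal closed braid stays transversal while it is
flattened, and any compact family of closed braids becomes
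transversal for small $\epsilon$. This proves the first assertion,
and also the second when $b\equiv c$.

It remains to join one transversal closure of $b\in B_n$ to one of
$b\sigma_n$. Consider the arcs
$$\gamma_\tau(u)=(\tau-3u^2,\ \tau u-u^3,\ u),
\qquad\mbox{on which}\quad
\lambda=(\tau^2+3u^4)\,du,\quad dz=du.$$
Close $b$ up through a sector about $\theta=\pi$ which contains no
crossings. In this sector pull the innermost strand in to the axis,
changing only $\rho$ and $z$, until it contains a short arc
$\gamma_0([-\delta,\delta])$. On the resulting curve $K_0$ we have
$\lambda>0$ except at $u=0$, where $dz>0$. Hence $F_\epsilon(K_0)$
is transversal for some small $\epsilon$.

Define $K_\tau$ by adding $\tau\chi(u)(1,u,0)$ to the short arc,
where $\chi\geq0$ is an even bump function equal to $1$ near $0$.
Thus $K_\tau$ agrees with $\gamma_\tau$ near $u=0$. For small
$|\tau|$ the curves $F_\epsilon(K_\tau)$ form a transversal
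isotopy, by openness, and they are closed braids when $\tau\neq0$.
For $\tau<0$ the strand has moved back off the axis, and the braid
is $b$. For $\tau>0$ it has gained a loop around the axis, with one
crossing, at $u=\pm\sqrt\tau$. The upper and lower branches there
project to the directions $(-6\sqrt\tau,-2\tau)$ and
$(6\sqrt\tau,-2\tau)$, so the crossing is positive and the braid is
$b\sigma_n$. \done

The rest is algebra. If $b,c\in B_n$ then $b\sigma_nc\approx bc$,
since $b\sigma_nc\equiv cb\sigma_n$. For $|i-j|=1$ and any integer
$k$, the braid relation gives
\begin{equation}
\label{eq:rel}
\sigma_i^k\,\sigma_j\sigma_i=\sigma_j\sigma_i\,\sigma_j^k,
\qquad\mbox{or equivalently}\qquad
\sigma_i^{-1}\sigma_j^{-1}\sigma_i^k
=\sigma_j^k\,\sigma_i^{-1}\sigma_j^{-1}.
\end{equation}
We abbreviate $r=\sigma_{n-1}$, $s=\sigma_n$, $t=\sigma_{n+1}$.
Note that $t$ commutes with $B_n$.

\begin{lemma}
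\label{lem:exch}
If $P,Q\in B_n$, then $PsQs^{-1}\approx Ps^{-1}Qs$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:exch}:}
Insert a letter $t$, apply (\ref{eq:rel}) twice, and delete a
letter $t$:
$$PsQs^{-1}\approx PsQ\,s^{-2}ts=PsQ\,ts\,t^{-2}
\equiv P\,t^{-2}st\,Qs=P\,st\,s^{-2}Qs\approx Ps^{-1}Qs.$$
\done

We come to the main step.

\begin{lemma}
\label{lem:S}
If $b\approx b'$ and these braids close to knots, then
$S(b)\approx S(b')$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:S}:}
It suffices to treat one conjugation and one positive stabilization
of a braid $b\in B_n$ which closes to a knot.
\medskip

(a) {\em Conjugation.} We may assume $n\geq2$. The set
$$H=\{h\in B_n:\ S(hch^{-1})\approx S(c)\mbox{ for all }c\in B_n\}$$
is a subgroup of $B_n$. It contains $\sigma_1,\dots,\sigma_{n-2}$,
because they commute with $s$. By (\ref{eq:rel}) and Lemma
\ref{lem:exch} with $Q=r^{-1}$, every $P\in B_n$ satisfies
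$$S(rPr^{-1})\equiv Pr^{-1}s^{-1}r=Psr^{-1}s^{-1}
\approx Ps^{-1}r^{-1}s=Prs^{-1}r^{-1}\equiv S(r^{-1}Pr).$$
Taking $P=rcr^{-1}$ shows that $\sigma_{n-1}^2\in H$. Therefore $H$
contains the braids
$$(\sigma_{j-2}\cdots\sigma_i)^{-1}\,\sigma_{j-1}^2\,
(\sigma_{j-2}\cdots\sigma_i),\qquad 1\leq i<j\leq n,$$
which are Artin's generators of the pure braid group \cite{Ar}.
Since $H$ also contains $B_{n-1}$, it contains every braid whose
permutation fixes $n$.

Now let $g\in B_n$. The permutation of $b$ is an $n$-cycle, so for
some $\ell$ the permutation of $h=gb^\ell$ fixes $n$. Then
$$S(gbg^{-1})=S(hbh^{-1})\approx S(b).$$

(b) {\em Positive stabilization.} Apply (a) to the conjugate braids
$bs$ and $s^2bs^{-1}$ in $B_{n+1}$, and then use (\ref{eq:rel}):
$$S(bs)\approx S(s^2bs^{-1})\equiv b\,s^{-1}t^{-1}s^2
=b\,t^2s^{-1}t^{-1}\equiv bs^{-1}t\approx bs^{-1}=S(b).$$
\done

\noindent{\bf Proof of Theorem \ref{thm:main}:}
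We claim that every braid $b$ representing $\cK$ satisfies
$b\approx S^k(a)$ for some $k\geq0$. Use induction on the number of
moves which carry $b$ to $a$, the case $b=a$ being trivial. Let
$b\to b'$ be the first move, so that $b'\approx S^k(a)$ for some
$k$. If the move is a negative destabilization, then
$b=S(b')\approx S^{k+1}(a)$ by Lemma \ref{lem:S}. Otherwise
$b\approx b'$, by definition or by Lemma \ref{lem:exch}. This
proves the claim.

By Bennequin's theorem, the given transversal knot is transversally
isotopic to a transversal closure of such a braid $b$. Since $S$
lowers the Bennequin number by $2$, the relation $b\approx S^k(a)$
forces $k=(\beta(a)-\beta)/2$. Lemma \ref{lem:geom} supplies the
required transversal isotopy. \done

\section{Links, examples and a weaker hypothesis.}
\label{sec:more}

\subsection{Links.}

The theorem is applied in \cite{BW} to unlinks as well as to knots,
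so we give the version for links. Label the components
$1,\dots,m$, and give each strand of a braid the label of its
component. All moves carry the labels along. Let $\beta_i$ be the
Bennequin number of the $i$th component. (The convention of
\cite{BW} differs from this by linking numbers, which the link type
determines.)

\begin{theorem}
\label{thm:links}
Suppose that every labelled braid representing a given labelled
link type can be carried to one fixed labelled braid $a$ by braid
isotopies, exchange moves and destabilizations. Then a transversal
link of this type is determined up to transversal isotopy by
$(\beta_1,\dots,\beta_m)$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm:links}:}
The proof of Lemma \ref{lem:geom} applies to labelled links. The
calculations in Lemmas \ref{lem:exch} and \ref{lem:S} also respect
labels, because they keep the labels in the blocks $P$, $Q$, $b$,
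and every component meets a block.

Define $S_i(b)=S(c)$, where $c$ is any conjugate of $b$ whose last
strand has label $i$. If $c$ and $gcg^{-1}$ are two such choices,
then $g$ joins position $n$ to a position in the same cycle of $c$
as $n$. Hence some $gc^\ell$ fixes $n$. Conjugation by $c$
preserves the labels of $c$, so part (a) of the proof of Lemma
\ref{lem:S} shows that $S_i(b)$ depends, up to $\approx$, only on
the labelled conjugacy class of $b$.

Next let the last strand of $b\in B_n$ have label $j$. If $j=i$,
part (b) gives $S_i(b\sigma_n)\approx S_i(b)$. If $j\neq i$,
conjugate by an element of $B_{n-1}$, which commutes with
$\sigma_n$, so that the first strand has label $i$. Let $b^+$ be
$b$ with all indices raised by one. Conjugation by the half twist
reverses the order of the strands. Using it before and after
stabilizing, we get
$$S_i(b)\approx\sigma_1^{-1}b^+,\qquad
S_i(b\sigma_n^{\pm1})\approx\sigma_1^{-1}b^+\sigma_{n+1}^{\pm1}.$$
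The upper sign gives $S_i(b\sigma_n)\approx S_i(b)$ again. So each
$S_i$ acts on $\approx$-classes, and the lower sign shows that
$S_i$ and $S_j$ commute.

The induction in the proof of Theorem \ref{thm:main} now gives
$b\approx S_1^{k_1}\cdots S_m^{k_m}(a)$ for every representative
$b$. Since $S_i$ lowers $\beta_i$ by $2$ and leaves the other
$\beta_j$ unchanged, the Bennequin numbers determine the $k_i$.
\done

\subsection{Unlinks and torus knots.}

Birman and Menasco \cite{BM5} proved that every closed braid
representing the $m$-component unlink can be carried to the trivial
$m$-braid by braid isotopies, exchange moves and destabilizations.
All labellings of the trivial braid are conjugate, so Theorem
\ref{thm:links} recovers Corollary 1 of \cite{BW}:

\begin{corollary}
A transversal unlink is determined up to transversal isotopy by the
Bennequin numbers of its components.
\end{corollary}

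Theorem \ref{thm:main} also applies to torus knots, which are
exchange reducible by Menasco's work \cite{Me}. The application in
\cite{BW} to all iterated torus knots relied on a statement which
was later corrected; see \cite{EH} and the erratum to \cite{Me}.
This does not affect the main theorem of \cite{BW}.

\subsection{Allowing more moves.}

The proof of Theorem \ref{thm:main} does not use the minimality of
$a$, and it remains valid if we allow any further moves which
preserve $\approx$. Positive stabilization is one. Another is the
positive flype
$P\sigma_nQ\sigma_n^{k}\leftrightarrow P\sigma_n^{k}Q\sigma_n$, as
one sees by replacing the exponent $-2$ by $k-1$ in the proof of
Lemma \ref{lem:exch}. A weakening of the hypothesis by positive
flypes was suggested in \cite{BM1}.

\end{document}
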